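\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}_1}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\Eq}{\mathbf{N}}
\newcommand{\All}{\mathbf{T}}
\newcommand{\bR}{\vec{R}}
\newcommand{\bS}{\vec{S}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\rel}[1]{\mathrm{Rel}(#1)}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Parametricity of Polymorphic Effective Operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

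\begin{abstract}
The effective operations of a partial combinatory algebra (pca) extend from the finite types to the types of the polymorphic $\lambda$-calculus, where they form the PER model. We settle the question whether this model, over Kleene's first model, is parametric in the sense of Reynolds. At closed types of rank 1 every element is $\lambda$-definable, and hence parametric. At rank 2 there is a closed type that is inhabited but has no parametric element.

No oracle and no type 2 functional restores parametricity. Moreover, the algebraic types contain only definable elements if and only if Kleene's functional $E$ is not an effective operation.

We also show that the local operator that forces $E$ to be effective is the least one that validates Scott's axiom.
\end{abstract}

\section{Introduction}
An effective operation is computed on indices. Its algorithm receives a program for the argument, may inspect that program at will, and only has to give equivalent answers to equivalent programs. One would like to know what is gained by seeing the code. For operations on the total recursive functions, nothing is gained \cite{KLS}. Faber and van Oosten \cite{FvO} studied effective operations in arbitrary pcas. They showed that any type 2 functional $F$ can be made effective in a pca $A[F]$, and applied this to subtoposes of the Effective Topos; see \cite{ZOETHOUT,KIHARA-NG} for later work in these two directions.

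In this paper we take up the question at polymorphic types. Girard and Troelstra \cite{GIRARD,TROELSTRA} extended the effective operations to the second-order $\lambda$-calculus, reading types as partial equivalence relations (PERs) and $\forall$ as intersection. This \emph{PER model} is the basic realizability semantics of polymorphism. An element of $\forall X.\sigma$ is a single algorithm that works for every $X$. Reynolds' \emph{parametricity} \cite{REYNOLDS}, the mathematical form of data abstraction, asks in addition that it preserve all relations between types. Bainbridge, Freyd, Scedrov and Scott \cite{BFSS} obtained a parametric model by discarding the elements that fail this test. That left the problem whether the PER model over Kleene's first model $\K$ is parametric as it stands (see \cite{JUNG} for background).

Hyland, Robinson and Rosolini \cite{HRR} showed that the algebraic types, such as the polymorphic numbers and trees, contain only definable elements. Freyd, Robinson and Rosolini \cite{FRR1,FRR2} studied the weaker conditions of dinaturality and invariance under isomorphism. Rummelhoff \cite{RUMMELHOFF} built a special pca in which the polymorphic numbers are nonstandard. Abramsky and Lenisa \cite{AL} obtained definability at all types of rank 1 (the ML types), but in a different model, based on a linear combinatory algebra. For closed types over $\K$ the problem has, as far as we know, remained open even at rank 1.

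It turns out that the answer changes between rank 1 and rank 2. We exhibit a closed type of rank 2 that is inhabited and has no parametric element (theorem \ref{thm:rank2}). Its inhabitant uses the code of a polymorphic argument to find out whether an abstract type is empty. In contrast, every element of a closed type of rank 1 is the denotation of a $\lambda$-term (theorem \ref{thm:rank1}).

We then turn to the pcas $\K[F]$. None of them has a parametric PER model (theorem \ref{thm:oracles}). The main example of \cite{FvO}, Kleene's functional $E$, is precisely the obstruction to the theorem of Hyland, Robinson and Rosolini (theorem \ref{thm:algebraic}). The method also gives a logical characterization of the local operator associated with $E$ (theorem \ref{thm:scott}).

\section{Preliminaries}
For a partial function $f$ on $\N$, let $\K[f]$ be the pca on $\N$ in which $ab$ is the output of the $a$-th oracle machine on input $b$ with oracle $f$. A query outside the domain of $f$ makes the computation diverge \cite{OOSTEN}. The pca $\K[F]$ of \cite{FvO} is $\K[f]$ for a suitable partial $f$.

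We work in a fixed $\K[f]$, to which the words \emph{computable} and \emph{decidable} refer. Application associates to the left. We write $\lambda x_1\cdots x_n.t$ for a code that is defined on any $n-1$ arguments and computes $t$ on $n$ arguments, and $\kk a$ for $\lambda x.a$. Tuples are coded by $\la-\ra$. If $f$ is total, which includes the case of $\K$ itself, it is decidable whether a computation halts within a given number of steps.

\begin{definition}
For $\alpha:\N\to\N$, let $E(\alpha)=0$ if $\alpha$ has a zero and $E(\alpha)=1$ otherwise. We say that $E$ is \emph{effective} if there is $r$ such that $ra=E(\alpha)$ whenever $a$ is an index of a total function $\alpha$.
\end{definition}

Thus $E$ is effective in $\K[E]$. It is not effective when $f$ is total, since it would solve the halting problem.

A PER is a symmetric and transitive relation $R$ on $\N$. Its \emph{elements} are the members of $|R|=\{a\mid aRa\}$. The PER $R\to S$ relates $e$ and $e'$ if $aRa'$ implies that $ea$ and $e'a'$ are defined and $S$-equivalent. We write $\Eq$ for equality on $\N$, $\All$ for $\N\times\N$, and $[a]$ for $\{(a,a)\}$.

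\begin{definition}
Types are built from variables by $\to$ and $\forall$. Given an assignment $\rho$ of PERs to the variables, the \emph{PER model} interprets them by
\[
\sem{X}\rho=\rho(X),\qquad
\sem{\sigma\to\tau}\rho=\sem{\sigma}\rho\to\sem{\tau}\rho,\qquad
\sem{\forall X.\sigma}\rho=\bigcap_R\sem{\sigma}\rho[X:=R].
\]
\end{definition}

When the assignment is understood, we do not distinguish a type from its PER. Terms are interpreted by erasing their types. An element of a closed type is \emph{definable} if it is equivalent to the interpretation of a closed term of that type.

A type has \emph{rank 1} if it is of the form $\forall\vec X.\sigma$ with $\sigma$ quantifier-free. It has \emph{rank 2} if it is of the form $\forall\vec X.\sigma_1\to\cdots\to\sigma_m\to Y$ with all $\sigma_j$ of rank 1. The lists of quantifiers may be empty. A closed type of the latter form is \emph{algebraic} if every $\sigma_j$ is $Y_1\to\cdots\to Y_l\to Y_0$ for some variables $Y_i$.

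\begin{definition}[\cite{REYNOLDS,BFSS}]
A \emph{relation} between PERs $R$ and $S$ is a subset of $|R|\times|S|$ that is closed under equivalence in each coordinate. Suppose we are given two assignments $\rho_0,\rho_1$ and, for each variable $X$, a relation $\rel{X}$ between $\rho_0(X)$ and $\rho_1(X)$. For elements $e_0$ and $e_1$ of a compound type under $\rho_0$ and $\rho_1$ respectively, define:
\begin{enumerate}[(i)]
\item $(e_0,e_1)\in\rel{\sigma\to\tau}$ if $(e_0a_0,e_1a_1)\in\rel{\tau}$ for all $(a_0,a_1)\in\rel{\sigma}$;
\item $(e_0,e_1)\in\rel{\forall X.\sigma}$ if $(e_0,e_1)\in\rel{\sigma}$ for every choice of two PERs and a relation at $X$.
\end{enumerate}
An element $e$ of a closed type $\sigma$ is \emph{parametric} if $(e,e)\in\rel{\sigma}$.
\end{definition}

Definable elements are parametric, by the usual induction on terms. The identity relation on a PER $R$ is $R$ itself, and identity relations at the variables give identity relations at all quantifier-free types.

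The \emph{parametric PER model} of \cite{BFSS} is defined by the same clauses, read as a simultaneous induction, with one change. The PER $\sem{\forall X.\sigma}\rho$ is restricted to those $e$ such that $(e,e)\in\rel{\sigma}$ for every relation at $X$, with identity relations at the other variables.

We will often use the following facts.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(i)]
\item $\emptyset\to S$ is $\All$, and $R\to\emptyset$ is empty if $R$ is nonempty.
\item If $\sigma$ is empty under one of the two assignments, then $\rel{\sigma\to\tau}$ contains every pair of elements.
\item For every $n$ there is an $a$ such that all elements of $\All\to[a]$ are at least $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two statements are immediate. For the third, choose $a$ different from all the values $k0$ with $k<n$.
\end{proof}

\section{Effective operations of rank 2}
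Let $O$ be a type variable, and abbreviate $\sigma\to O$ by $\neg\sigma$. An argument of type $\forall Z.O\to Z$ exists only if $O$ is empty. In that case $\neg\sigma$ is $\All$ if $\sigma$ is empty, and is empty otherwise. Define
\begin{align*}
H&=(\neg P\to X)\to(\neg\neg P\to X)\to D,\\
\Sigma&=\forall X,Z.\ \neg\neg X\to H\to(\neg P\to Z)\to(\neg\neg P\to Z)\to Z,\\
\Theta&=\forall O,P,D.\ (\forall Z.O\to Z)\to(\neg P\to D)\to(\neg\neg P\to D)\to\Sigma\to D.
\end{align*}
Then $\Theta$ is a closed type of rank 2. To produce an element of $D$, an algorithm has to know whether $P$ is empty. An element of $\Sigma$ will reveal this if it is given an element of $H$, but constructing an element of $H$ seems to require the same knowledge. The recursion theorem breaks the circle, much as in the proof of the theorem of Kreisel, Lacombe and Shoenfield \cite{KLS}.

\begin{theorem}\label{thm:rank2}
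Over $\K$, and over $\K[f]$ for every total $f$:
\begin{enumerate}[(i)]
\item $\Theta$ is inhabited in the PER model.
\item No element of $\Theta$ is parametric, and $\Theta$ is empty in the parametric PER model.
\end{enumerate}
\end{theorem}
\begin{proof}
For part (i), we describe an algorithm $e$ with four arguments $z,i,j,s$. Write $s[h]$ for the computation
\[
s\,0\,h\,(\kk0)\,(\kk1).
\]
By the recursion theorem we can compute, from $i,j,s$, codes $h_0$ and $h_1$ such that for all $k,l$:
\begin{align*}
h_0kl&\simeq\begin{cases}
j0&\text{if $s[h_0]$ halts with value $0$ within $l$ steps}\\
i0&\text{otherwise,}
\end{cases}\\
h_1kl&\simeq\begin{cases}
i0&\text{if $s[h_1]$ halts with value $1$ within $k$ steps}\\
j0&\text{otherwise.}
\end{cases}
\end{align*}
The algorithm runs $s[h_0]$ and $s[h_1]$ in parallel until it finds $v\in\{0,1\}$ with $s[h_v]=v$. It returns $i0$ if $v=0$, and $j0$ if $v=1$.

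Fix PERs $O,P,D$. If $O$ is nonempty there is no first argument and nothing to prove, so let $O$ be empty. Let $z,i,j,s$ be elements of the four argument types. Put $w=0$ if $P$ is empty and $w=1$ otherwise. Call a code $h$
\begin{itemize}
\item \emph{$0$-good} if there is $n$ such that $hkl\simeq i0$ for all $k\geq n$ and all $l$;
\item \emph{$1$-good} if there is $n$ such that $hkl\simeq j0$ for all $l\geq n$ and all $k$.
\end{itemize}
We claim:
\begin{equation}\label{eq:good}
\text{if $h$ is $w$-good, then } s[h]=w.
\end{equation}
Take $n$ as in the definition, and $a$ as in lemma \ref{lem:basic}(iii). Instantiate the quantifiers of $\Sigma$ by $X=[a]$ and $Z=[w]$. Then $\neg\neg X=\All$, so $0$ is an element of it.

Suppose $w=0$. Then $\neg P=\All$ and $\neg\neg P=\emptyset$. So $i0\in|D|$, and every element $k$ of $\neg P\to X$ is at least $n$. Hence $h$ is an element of $H$, with constant value $i0$. Also $\kk0$ is an element of $\neg P\to Z$, and $\kk1$ is an element of $\neg\neg P\to Z$, which is $\All$. Therefore $s[h]\in|Z|=\{0\}$. If $w=1$, then $\neg P=\emptyset$ and $\neg\neg P=\All$, and the same argument applies with $l,j$ in place of $k,i$. This proves \eqref{eq:good}.

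By construction, $h_v$ is $(1-v)$-good if $s[h_v]=v$, and is $v$-good in every other case, including divergence. If $s[h_w]=w$ failed, then $h_w$ would be $w$-good, contradicting \eqref{eq:good}. If $s[h_{1-w}]=1-w$ held, then $h_{1-w}$ would be $w$-good, again contradicting \eqref{eq:good}. So the search ends, with $v=w$.

Thus $ezijs=i0$ if $P$ is empty, and $ezijs=j0$ otherwise. In either case, equivalent arguments give equivalent elements of $D$. So $e$ is an element of $\Theta$.

For part (ii), the following argument applies to both models. Consider the assignments
\[
\rho_0:\ O=\emptyset,\ P=\emptyset,\ D=[0],
\qquad
\rho_1:\ O=\emptyset,\ P=[0],\ D=[0],
\]
with the empty relation at all three variables. It suffices to find a related pair at each of the four argument types of $\Theta$, since a parametric element would send these to a pair in $\rel{D}=\emptyset$.

The type $O$ is empty on both sides, $\neg P$ is empty under $\rho_1$, and $\neg\neg P$ is empty under $\rho_0$. By lemma \ref{lem:basic}(ii), the pair $(\kk0,\kk0)$ is related at each of the first three argument types. For the fourth, put
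\[
s_0=\lambda nhab.a0,\qquad s_1=\lambda nhab.b0.
\]
These are elements of $\Sigma$ under $\rho_0$ and $\rho_1$ respectively. They are also elements in the parametric model, because related elements of $\All\to Z$ take related values at $0$.

To see that $(s_0,s_1)\in\rel{\Sigma}$, choose any PERs and relations at $X$ and $Z$. If $X$ is empty on either side, then $\rel{\neg\neg X}$ is empty and there is nothing to check. Otherwise pick elements $x_0,x_1$ of $X$ on the two sides. By lemma \ref{lem:basic},
\[
(\kk x_0,\kk x_0)\in\rel{\neg P\to X},\qquad
(\kk x_1,\kk x_1)\in\rel{\neg\neg P\to X}.
\]
Since $\rel{D}$ is empty, $\rel{H}$ is empty too, and again there is nothing to check.
\end{proof}

\begin{corollary}
Over $\K$, the equational theories of the PER model and the parametric PER model are incomparable.
\end{corollary}
\begin{proof}
In either model, the closed terms $\lambda x{:}\sigma.\mathsf{true}$ and $\lambda x{:}\sigma.\mathsf{false}$ are equal exactly when $\sigma$ is empty. Take $\sigma=\Theta$ and $\sigma=\Theta\to\forall Z.Z$.
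\end{proof}

\begin{remark}\label{rem:robust}
The value of $e$ is $i0$ or $j0$ according to whether $P$ is empty. So $e$ is invariant under isomorphisms of $O$, $P$ and $D$. The elements $s_0,s_1$ are invariant as well. The failure of parametricity therefore persists in the variant of the model that admits only isomorphism-invariant polymorphic elements (compare \cite{FRR2}).
\end{remark}

\section{Effective operations of rank 1}
In this section $\sigma$ and $\tau$ range over quantifier-free types in variables $X_1,\ldots,X_n$. We write $\sigma[\bR]$ for the interpretation of $\sigma$ under $\bR=(R_1,\ldots,R_n)$.

\begin{definition}
Let $C$ be one of the variables, or the constant $\Eq$. An \emph{operation} of type $\sigma_1,\ldots,\sigma_m\Rightarrow C$ is a code that is an element of $(\sigma_1\to\cdots\to\sigma_m\to C)[\bR]$ for every $\bR$.
\end{definition}

We would like to observe an operation by giving it arguments that record how they are used. This changes the codes of the elements of the $R_i$, so we first need to know that the operation does not notice the change.

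\subsection{Change of codes}
For $n$-tuples of codes $u,v$, define codes $\sigma(u,v)$ by
\[
X_i(u,v)=u_i,\qquad
(\sigma\to\tau)(u,v)=\lambda ta.\,\tau(u,v)\bigl(t(\sigma(v,u)a)\bigr).
\]
If $u_i\in|R_i\to S_i|$ and $v_i\in|S_i\to R_i|$ for all $i$, then $\sigma(u,v)$ is an element of $\sigma[\bR]\to\sigma[\bS]$. The map it induces on classes depends only on the maps induced by $u$ and $v$, and the construction preserves identities and composites. All of this follows by induction on $\sigma$.

If the maps induced by $u_i$ and $v_i$ are mutually inverse for all $i$, we call $u:\bR\to\bS$ an \emph{isomorphism}, and write $u\cdot t$ for $\sigma(u,v)t$. On the constant $\Eq$ we let $u$ act trivially. An operation $e$ \emph{respects} $u$ if $e(u\cdot\vec t\,)$ and $u\cdot(e\vec t\,)$ are equivalent in $C[\bS]$ for all arguments $\vec t$ over $\bR$. The isomorphisms that $e$ respects are closed under composites and inverses.

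\begin{definition}
A PER $R$ is \emph{roomy} if some infinite decidable set is either disjoint from $|R|$ or contained in a single class of $R$.
\end{definition}

Every PER is isomorphic to a roomy one, by doubling all codes.

\begin{lemma}\label{lem:roomy}
Let $u:\bR\to\bS$ be an isomorphism such that, for each $i$, either $u_i$ is the identity of $R_i=S_i$, or $R_i$ and $S_i$ are both roomy. Then every operation respects $u$.
\end{lemma}
\begin{proof}
We may change one coordinate at a time. Call an isomorphism \emph{plain} if it is induced by $\lambda x.x$.

Suppose first that $u$ is plain, with inverse $v$. Then $v$ also induces the identity of $\bR$, and it induces $u$ as well. So the single code $t_j'=\sigma_j(v,v)t_j$ is equivalent to $t_j$ over $\bR$ and to $u\cdot t_j$ over $\bS$. Hence $e\vec t\,'$ is equivalent to $e\vec t$ in $C[\bR]$ and to $e(u\cdot\vec t\,)$ in $C[\bS]$. As $u$ is plain, this says that $e$ respects $u$.

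It remains to write any isomorphism $u:R\to S$ of roomy PERs as a composite of plain isomorphisms and their inverses. Suppose that a decidable set contains $|R|$ and is disjoint from $|S|$. Form the PER whose classes are the sets $K\cup u(K)$, for $K$ a class of $R$. The inclusions of $R$ and $S$ in it are plain isomorphisms, because we can decide on which side a code lies. The first followed by the inverse of the second is $u$.

We reduce the general case to this one. If an infinite decidable set lies within a class, removing all but one of its members gives a PER whose inclusion is a plain isomorphism. So we may assume that there are infinite decidable sets $U$ and $V$, disjoint from $|R|$ and $|S|$ respectively. By picking increasing elements from $U$ and $V$ alternately, we can make $U$ and $V$ disjoint. Copy $R$ into $U$ and $S$ into $V$ along their increasing enumerations, obtaining $R'$ and $S'$. Then $u$ factors as $R\to R'\to S'\to S$, and the special case applies to each of the three factors.
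\end{proof}

For PERs that are not roomy we use continuity. Case (i) below is Grilliot's trick \cite{GRILLIOT}. In case (ii) we may be unable to test outputs for equivalence, and the point is that a failure of continuity would itself produce room.

\begin{lemma}\label{lem:clock}
Let $e$ be an operation with result type $C$, and $u:\bR\to\bS$ an isomorphism with all $S_i$ roomy. Then $e$ respects $u$ in each of the following cases:
\begin{enumerate}[(i)]
\item $E$ is not effective, and the classes of $C[\bR]$ are singletons;
\item $f$ is total, and $C[\bR]$ is not roomy.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix arguments $\vec t$ over $\bR$. Let $K'$ be the class of $e\vec t$ in $C[\bR]$, and let $K$ be the class that $u$ sends to the class of $e(u\cdot\vec t\,)$. Assume that $K\neq K'$.

For $\ell\in\N\cup\{\infty\}$, define
\[
c_\ell(x)=\begin{cases}x&\text{if }x<\ell\\2x&\text{otherwise,}\end{cases}
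\qquad
d_\ell(x)=\begin{cases}x&\text{if }x<\ell\\\lfloor x/2\rfloor&\text{otherwise.}\end{cases}
\]
Applied in every coordinate, $c_\ell$ is an isomorphism from $\bR$ onto its image $\bR^\ell$, with inverse $d_\ell$. From any code that decides the predicate ``$x<\ell$'' we can compute
\[
y=e(c_\ell\cdot\vec t\,),\qquad y^*=d_\ell\cdot y.
\]
If $\ell=\infty$, then $c_\ell$ is the identity and $y^*\in K'$. If $\ell$ is finite, then $c_\ell$ omits all odd numbers from $\ell$ on, so every $R_i^\ell$ is roomy. Lemma \ref{lem:roomy}, applied to the composite $\bR^\ell\to\bR\to\bS$, then gives $y^*\in K$. Note also that $y^*=y$ whenever $y<\ell$.

In case (i), given an index of a total function $\alpha$, let $\ell$ be its least zero, or $\infty$ if it has none. We can compute $y^*$ and compare it with the only member of $K$. This makes $E$ effective, a contradiction.

In case (ii), let $L$ be a finite subset of $K$. By the recursion theorem we can compute from $L$ a code that decides ``$x<\ell$'' for the following $\ell$. It is the least number such that the computation of $y$ from this very code halts within $\ell$ steps, with $y<\ell$ and $y\notin L$. If there is no such number, it is $\infty$. Deciding the predicate takes only a bounded simulation, so the code is total, and therefore $y$ is defined.

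If $\ell$ were $\infty$, we would have both $y\in L\subseteq K$ and $y=y^*\in K'$. So $\ell$ is finite, and $y=y^*\in K\setminus L$. Starting from $L=\emptyset$ and iterating, we obtain a computable sequence of distinct members of $K$. It has a computable increasing subsequence, whose range is decidable. So $C[\bR]$ is roomy, a contradiction.
\end{proof}

\subsection{Definability}
For the rest of this section, assume that $E$ is not effective. Call a PER \emph{tame} if it is roomy, or its classes are singletons, or $f$ is total. In particular, over $\K$ every PER is tame.

\begin{lemma}\label{lem:constant}
An operation $e$ of type $\sigma_1,\ldots,\sigma_m\Rightarrow\Eq$ takes the same value for all $\bR$ and all arguments.
\end{lemma}
\begin{proof}
Let $\vec t$ be arguments over $\bR$. We pass to delayed computations: let $S_i$ relate $2a$ and $2a'$ when $a0$ and $a'0$ are defined and $R_i$-equivalent. Each $S_i$ is roomy, and there is an evident isomorphism $u:\bR\to\bS$.

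Suppose that $\sigma_j$ takes $l$ arguments. Replace $u\cdot t_j$ by a code $t_j'$ which, given $a_1,\ldots,a_l$, returns $2b$ at once. Here $b$ is a program that, on any input, computes $(u\cdot t_j)a_1\cdots a_l$, halves the result and applies that to $0$. Then $t_j'$ is equivalent to $u\cdot t_j$ over $\bS$. By lemma \ref{lem:clock}(i), $e\vec t=e\vec t\,'$.

The code $t_j'$ is defined on all $l$-tuples of numbers, so it is an element of $\sigma_j[\All,\ldots,\All]$. By induction on types, any two elements of that PER are equivalent. Hence $e\vec t\,'$ does not depend on $\bR$ or $\vec t$.
\end{proof}

The next lemma finds the head variable of an operation. Decompositions of this kind are familiar from game semantics \cite{ABRAMSKY,AL}.

\begin{lemma}\label{lem:head}
Let $e$ be an operation of type $\sigma_1,\ldots,\sigma_m\Rightarrow X_k$. Then there are an index $j$ with $\sigma_j=\tau_1\to\cdots\to\tau_l\to X_k$, and elements $e_i$ of $\forall\vec X.\sigma_1\to\cdots\to\sigma_m\to\tau_i$, such that
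\[
e\vec t\quad\text{and}\quad t_j(e_1\vec t\,)\cdots(e_l\vec t\,)
\]
are $R_k$-equivalent for all arguments $\vec t$ over any $\bR$ with $R_k$ tame.
\end{lemma}
\begin{proof}
Let $I\subseteq\{1,\ldots,m\}$ be the set of those $j$ for which $\sigma_j$ ends in $X_k$, say $\sigma_j=\tau_{j1}\to\cdots\to\tau_{jl_j}\to X_k$. Given $\bR$, obtain $\bR'$ by replacing $R_k$ with a disjoint sum $R_k'$. Its elements are
\[
\la0,a\ra\ \text{ for }a\in|R_k|,\qquad
\la j,b_1,\ldots,b_{l_j}\ra\ \text{ for }j\in I\text{ and }b_i\in|\tau_{ji}[\bR]|,
\]
with componentwise equivalence. We call the first component the \emph{tag}. Given arguments $\vec t$ over $\bR$, define $s:R_k\to R_k'$ and $p:R_k'\to R_k$ by
\[
sa=\la0,a\ra,\qquad p\la0,a\ra=a,\qquad p\la j,\vec b\,\ra=t_j\vec b.
\]
Extend $s$ and $p$ by identities in the other coordinates. Define arguments over $\bR'$ by
\[
t_j'=\begin{cases}
\lambda a_1\cdots a_{l_j}.\la j,\tau_{j1}(p,s)a_1,\ldots,\tau_{jl_j}(p,s)a_{l_j}\ra&\text{if }j\in I\\
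\sigma_j(s,p)t_j&\text{otherwise.}
\end{cases}
\]
The codes $\vec t\,'$ are computed from $\vec t$ without reference to $\bR$. Equivalent $\vec t$ give equivalent $p$, hence equivalent $\vec t\,'$, hence $R_k'$-equivalent values $e\vec t\,'$. So the tag of $e\vec t\,'$, as a function of $\vec t$, is an operation with result type $\Eq$. By lemma \ref{lem:constant} it is constant.

To see that this tag is not $0$, take all $R_i=[0]$. Every quantifier-free type then has exactly one class over $\bR$. So each $t_j'$ is equivalent over $\bR'$ to a code that ignores its arguments and returns a fixed number. That number has tag $j$ if $j\in I$, and is $0$ if $j\notin I$. These constant codes remain valid arguments when the summand with tag $0$ is deleted from $R_k'$. Therefore the value of $e$ on them does not lie in that summand.

So the tag is a fixed $j\in I$, and we can write
\[
e\vec t\,'=\la j,e_1\vec t,\ldots,e_{l_j}\vec t\,\ra,
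\]
where the $e_i$ are elements of the required types. Put
\[
e^*\vec t=p(e\vec t\,')=t_j(e_1\vec t\,)\cdots(e_{l_j}\vec t\,).
\]
Then $e^*$ is an operation of the same type as $e$, and we have to compare the two.

Suppose that $R_k$ is roomy, and fix $\vec t$. Obtain $\bS$ from $\bR'$ by identifying two elements of $R_k'$ when their images under $p$ are $R_k$-equivalent. Then $s:\bR\to\bS$ is an isomorphism with inverse $p$, and $S_k$ is roomy because tags above $m$ are unused.

Over $\bS$, each $t_i'$ is equivalent to $s\cdot t_i$. For $i\notin I$ this holds by definition. For $i\in I$, both codes send arguments $\vec a$ to an element of $S_k$ whose image under $p$ is $t_i(p\cdot\vec a)$. By lemma \ref{lem:roomy}, $e\vec t\,'$ is $S_k$-equivalent to $s(e\vec t\,)$. Applying $p$, we find that $e^*\vec t$ is $R_k$-equivalent to $e\vec t$.

Finally, suppose that $R_k$ is tame but not roomy. Choose an isomorphism from $\bR$ to a tuple of roomy PERs. Both $e$ and $e^*$ respect it, by lemma \ref{lem:clock}, and we have just shown that they agree over its target. So they agree over $\bR$.
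\end{proof}

It remains to see that repeated decomposition terminates. We measure an operation by running it on numerical functionals, in the spirit of \cite{GANDY}.

\begin{theorem}\label{thm:rank1}
Over $\K$, and over $\K[f]$ for every total $f$, every element of a closed type of rank 1 is definable, and hence parametric.

More generally, suppose that $E$ is not effective in $\K[f]$, and let $e$ be an element of a closed type $\forall\vec X.\sigma$ of rank 1. Then there is a closed simply typed term of type $\sigma$ that is equivalent to $e$ over all tuples of tame PERs.
\end{theorem}
\begin{proof}
It suffices to prove the second statement. Interpret all variables by $\Eq$, which is tame. By induction on $\tau=\tau_1\to\cdots\to\tau_l\to X_i$, define an element $g_\tau$ of $\tau$ and an element $\|-\|$ of $\tau\to\Eq$:
\[
g_\tau a_1\cdots a_l=1+\|a_1\|+\cdots+\|a_l\|,\qquad
\|a\|=a\,g_{\tau_1}\cdots g_{\tau_l}.
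\]
We argue by induction on $\|e\|$, for all $\sigma$ simultaneously. Write $\sigma=\sigma_1\to\cdots\to\sigma_m\to X_k$, and take $j$ and $e_1,\ldots,e_l$ from lemma \ref{lem:head}. With $\vec g=(g_{\sigma_1},\ldots,g_{\sigma_m})$ we get
\[
\|e\|=e\vec g=g_{\sigma_j}(e_1\vec g\,)\cdots(e_l\vec g\,)=1+\|e_1\|+\cdots+\|e_l\|.
\]
By the induction hypothesis, each $e_i$ agrees with a term $M_i$ over tame PERs. By lemma \ref{lem:head}, $e$ agrees there with $\lambda\vec x.\,x_j(M_1\vec x)\cdots(M_l\vec x)$.
\end{proof}

\begin{remark}
The defining term is unique up to $\beta\eta$-conversion. Over equality on a finite set, the PER model contains all set-theoretic functionals, and such finite models separate inequivalent terms \cite{STATMAN}. So over $\K$ the classes of a closed type of rank 1 correspond bijectively to its closed $\beta\eta$-normal forms.
\end{remark}

\section{Parametricity and Kleene's functional}
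Now let $f$ be an arbitrary partial function, so that all the pcas $\K[F]$ are included. We use an algebra that occupies every code and has no nontrivial congruence. Define
\[
\mu(a,b)=\begin{cases}a+1&\text{if }a=b\\0&\text{otherwise.}\end{cases}
\]
Call a pair of codes $(x,g)$ \emph{literal} if $x=0$ and $gab=\mu(a,b)$ for all $a,b$.

\begin{lemma}\label{lem:literal}
Let $x\in|R|$ and $g\in|R\to R\to R|$.
\begin{enumerate}[(i)]
\item If $(x,g)$ is literal, then $R=\Eq$ or $R=\All$.
\item From $x$ and $g$ one can compute an index of a total non-increasing function $\chi:\N\to\{0,1\}$ that has no zero if and only if $(x,g)$ is literal. If $\chi(0)=1$, then $0,1\in|R|$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), note that $0$ generates $\N$ under $\mu$. So $|R|=\N$, and $R$ is a congruence for $\mu$. Whenever $aRb$ with $a\neq b$, comparing $\mu(a,a)$ with $\mu(a,b)$ gives $(a+1)R0$. Suppose this happens once. Then $0$ is equivalent to another number, so the same observation gives $1R0$, then $2R0$, and so on.

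For (ii), let $\chi(n)=1$ if $x=0$ and $gab=\mu(a,b)$ for all $a,b\leq n$. We compute these values in order, and after a failure we output $0$ without further tests. If $x=0$ then $0\in|R|$, and if $\chi(n)=1$ then $0,\ldots,n+1\in|R|$. So every test that we perform terminates.
\end{proof}

\begin{theorem}\label{thm:algebraic}
For every partial function $f$, the following are equivalent over $\K[f]$:
\begin{enumerate}[(i)]
\item $E$ is not effective.
\item Every element of an algebraic type is definable.
\item Every element of the type $\forall X.X\to(X\to X\to X)\to X$ of binary trees is parametric.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i). Let $e$ be an element of an algebraic type, and $M$ the term given by theorem \ref{thm:rank1}. Arguments $\vec t$ over $\bR$ are first-order, so they remain valid when each $R_i$ is replaced by equality on $|R_i|$. These PERs are tame, so $e\vec t=M\vec t$. This proves (ii), and (ii) implies (iii).

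Now suppose that $E$ is effective. By lemma \ref{lem:literal}(ii) there is a code $e$ such that, on valid arguments, $exg=1$ if $(x,g)$ is literal and $exg=x$ otherwise.

Consider two pairs of arguments that are equivalent over $R$. If neither is literal, the outputs are equivalent. If one is literal, then either $R=\Eq$ and both are literal, or $R=\All$ and any two outputs are equivalent. So $e$ is an element of the type of binary trees.

Relate $\Eq$ to equality on the even numbers by the graph of $n\mapsto2n$. A literal pair is related to its doubled copy, which is not literal. The two outputs are $1$ and $0$, which are not related. So (iii) fails.
\end{proof}

At rank 2 we can do without $E$. There is no need to decide whether $\chi$ has a zero, because this information can be passed on in the emptiness of a quantified type.

\begin{theorem}\label{thm:oracles}
There is a closed type of rank 2 that has a non-parametric element over $\K[f]$ for every partial function $f$. In particular, there is no functional $F$ for which the PER model over $\K[F]$ is parametric.
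\end{theorem}
\begin{proof}
Again write $\neg\sigma$ for $\sigma\to O$. Put $G=(\neg\neg P\to P)\to(\neg P\to W)\to W$, and consider the type
\begin{align*}
\forall O,W,X,Y.\ &(\forall Z.O\to Z)\to W\to X\to(X\to X\to X)\\
&\to(\forall Z.X\to Z\to Z\to Z)\to(\forall P.G\to Y)\to Y.
\end{align*}
As before, we may assume that $O$ is empty. Given arguments $z,w,x,g,o,c$, take $\chi$ from lemma \ref{lem:literal}. Let $\chi'(n)=1$ if $\chi(n)=1$ and $o\,0\,0\,1\neq o\,1\,0\,1$, and let $\chi'(n)=0$ otherwise. Taking $Z=\Eq$ shows that $a\mapsto o\,a\,0\,1$ is an element of $X\to\Eq$. So $\chi'$ is total and non-increasing. Our algorithm $e$ returns $ch$, where
\[
hka\simeq\begin{cases}w&\text{if }\chi'(k)=0\\a0&\text{otherwise.}\end{cases}
\]

Consider two equivalent lists of arguments. Suppose that $\chi'$ has no zero for one of them. Then $X=\Eq$ by lemma \ref{lem:literal}(i), since $o$ separates $0$ from $1$. Hence $\chi'$ has no zero for the other list either, and the two codes $h$ are equivalent in $G$ for $P=\emptyset$.

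Otherwise both functions $\chi'$ vanish from some $n$ on. By lemma \ref{lem:basic}(iii) there is a nonempty $P$ such that all elements of $\neg\neg P\to P$ are at least $n$. For this $P$ the two codes $h$ are equivalent in $G$. In both cases the outputs are equivalent in $Y$, so $e$ is an element of the type.

To see that $e$ is not parametric, let $W$ be equality on $\{0,1\}$ and let $w=0$. Let $K$ be the class of $\lambda ka.a0$ in $G$ for $P=\emptyset$. Let $Y$ be the PER with the two classes $K$ and $\N\setminus K$, and let $c=\lambda h.h$. Every $h\in K$ satisfies
\begin{equation}\label{eq:selector}
hk(\kk0)=0\quad\text{and}\quad hk(\kk1)=1\qquad\text{for all }k.
\end{equation}
If $P$ is nonempty, then $\neg\neg P\to P$ is inhabited and $\neg P\to W$ is $\All$. So by \eqref{eq:selector} no member of $K$ is then an element of $G$. It follows that $c$ is an element of $\forall P.G\to Y$.

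Next we check that $(c,c)$ is related, with identity relations at $O,W,Y$. Let $(h_0,h_1)\in\rel{G}$ for some relation between $P_0$ and $P_1$. By symmetry it suffices to show that $h_0\in K$ implies $h_1\in K$. So let $h_0\in K$, which forces $P_0=\emptyset$. If $P_1=\emptyset$ too, then $\rel{G}$ is the identity relation, and $h_1\in K$. If $P_1\neq\emptyset$, take an element $k$ of $\neg\neg P_1\to P_1$. By lemma \ref{lem:basic}(ii), the pair $(k,k)$ is related at $\neg\neg P\to P$, and both $(\kk0,\kk0)$ and $(\kk1,\kk0)$ are related at $\neg P\to W$. By \eqref{eq:selector}, $h_1k(\kk0)$ would equal both $0$ and $1$, so this case does not occur.

At $X$, relate $\Eq$ to equality on the even numbers by $n\mapsto2n$. Take a literal pair $(x,g)$ on the first side and its doubled copy on the second. On both sides, let $oabb'$ be $b$ if $a=0$ and $b'$ otherwise. Then all arguments are related. But $\chi'$ is constantly $1$ on the first side and constantly $0$ on the second. So the first output lies in $K$ and the second does not.
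\end{proof}

Unlike the element of theorem \ref{thm:rank2}, the elements constructed in this section already fail to respect an isomorphism.

\section{Local Operators}
The types $H$ and $G$ are variations on the premise of \emph{Scott's axiom}
\[
((\neg\neg p\to p)\to p\vee\neg p)\to\neg p\vee\neg\neg p,
\]
which has a long history in propositional realizability \cite{PLISKO}. We show that its computational content is exactly the functional $E$.

For $P,Q\subseteq\N$, let $P\Rightarrow Q$ be the set of indices in $\K$ that map $P$ into $Q$. A \emph{local operator} is a map $J:\mathcal P(\N)\to\mathcal P(\N)$ such that each of
\[
P\Rightarrow JP,\qquad JJP\Rightarrow JP,\qquad(P\Rightarrow Q)\Rightarrow(JP\Rightarrow JQ)
\]
has a member that is independent of $P$ and $Q$. We write $J\leq J'$ if the same holds for $JP\Rightarrow J'P$. Local operators correspond to subtoposes of the Effective Topos \cite{OOSTEN}. We write $J_E$ for the one that corresponds to the realizability topos on $\K[E]$. We use the following known results.

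\begin{theorem}[\cite{FvO}; for (i) see also \cite{HINMAN}, chapter VI]\label{thm:known}\leavevmode
\begin{enumerate}[(i)]
\item Application in $\K[E]$ has a $\Pi^1_1$ graph, and every partial function with a $\Pi^1_1$ graph has an extension that is computable in $\K[E]$.
\item Let $J$ be a local operator. Suppose there is $r\in\K$ such that $rt\in J\{E(\alpha)\}$ whenever $tn\in J\{\alpha(n)\}$ for all $n$. Then $J_E\leq J$.
\end{enumerate}
\end{theorem}

By (i), any two disjoint $\Pi^1_1$ sets can be told apart in $\K[E]$. This explains why theorem \ref{thm:rank2} needs a hypothesis on $f$.

\begin{proposition}
The type $\Theta$ is empty in the PER model over $\K[E]$.
\end{proposition}
\begin{proof}
The conditions $\exists k\forall l\,(hkl=0)$ and $\exists l\forall k\,(hkl=1)$ are $\Pi^1_1$ and incompatible. So there is a code $s$ such that $snhab$ computes $a0$ under the first condition and $b0$ under the second. Let $O$ be empty. The list $0,\kk0,\kk1,s$ consists of valid arguments both for $P=\emptyset$, $D=[0]$ and for $P=[0]$, $D=[1]$. An element of $\Theta$ would have to return both $0$ and $1$ on it.
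\end{proof}

We say that a topos \emph{validates} Scott's axiom if the axiom holds in it with $p$ universally quantified.

\begin{theorem}\label{thm:scott}
$J_E$ is the least local operator whose subtopos validates Scott's axiom.
\end{theorem}
\begin{proof}
Write $P\oplus Q=\{\la0,a\ra\mid a\in P\}\cup\{\la1,b\ra\mid b\in Q\}$. For $X\subseteq\N$, let $\neg X$ be $\N$ if $X$ is empty, and empty otherwise.

Suppose that $h$ realizes the premise of the axiom in $\K[E]$, for $p=X$. If $X$ is empty, then $hk$ is defined with tag $1$ for every $k$. If $X$ is nonempty, then $hk$ is defined with tag $0$ for some $k$. These are incompatible $\Pi^1_1$ conditions on $h$, so we can compute a realizer of the conclusion from $h$. Hence the subtopos of $J_E$ validates the axiom.

Conversely, suppose that the subtopos of $J$ validates it. We verify the hypothesis of theorem \ref{thm:known}(ii). If $J\{0\}$ and $J\{1\}$ meet, a constant function will do. Otherwise, the third clause in the definition of a local operator shows that $J\emptyset=\emptyset$ and that the sets $J\{a\}$ are pairwise disjoint. Validity then gives a number $q$ that belongs to
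\[
\bigl((\neg\neg X\Rightarrow JX)\Rightarrow J(JX\oplus\neg X)\bigr)\Rightarrow J(\neg X\oplus\neg\neg X)
\]
for every $X\subseteq\N$.

Let $tn\in J\{\alpha(n)\}$ for all $n$. Put $\beta_k=0$ if $\alpha$ has a zero that is at most $k$, and $\beta_k=1$ otherwise. Using the three realizers for $J$, we can compute from $t$ and $k$ a member of $J\{\beta_k\}$. Let $hk$ be the result of applying to this, under $J$, the partial map
\[
0\mapsto\la0,k0\ra,\qquad1\mapsto\la1,0\ra.
\]

If $\alpha$ has no zero, then $h$ realizes the premise for $X=\emptyset$. If $\alpha(n)=0$, choose $a$ such that $J\{a\}$ contains none of the values $k0$ with $k<n$, and let $X=\{a\}$. Every $k$ in $\neg\neg X\Rightarrow JX$ then satisfies $k0\in JX$ and $k\geq n$, so $h$ realizes the premise for this $X$.

In both cases $qh\in J(\neg X\oplus\neg\neg X)$, and all members of $\neg X\oplus\neg\neg X$ have tag $1-E(\alpha)$. So from $qh$ we can compute a member of $J\{E(\alpha)\}$.
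\end{proof}

\section{Other pcas}
Our arguments use the fact that codes are numbers, which can be enumerated and compared. They do not decide the question of parametricity for Kleene's second model or for the graph model.

Two questions also remain for the pcas $\K[F]$. We do not know whether theorem \ref{thm:rank1} holds for all PERs, tame or not, as soon as $E$ is not effective. Nor do we know whether, over $\K[E]$, admitting only isomorphism-invariant polymorphic elements already yields a parametric model. By remark \ref{rem:robust}, over $\K$ it does not.

\end{document}
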